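\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\renewcommand{\phi}{\varphi}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hyp}{\operatorname{H}}
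\newcommand{\di}{\partial_{\infty}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Quasi-M\"obius characterization of rank one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A map is quasi-M\"obius if it distorts cross-ratios in a controlled way. Every point of a negatively curved Hadamard manifold defines an involution of the boundary at infinity, which exchanges the ends of each geodesic through that point. Let $Y$ be a Hadamard manifold of bounded geometry and curvature at most $-1$ for which these involutions are uniformly quasi-M\"obius. We prove that either the boundary of $Y$ is quasi-M\"obius equivalent to the round sphere, or $Y$ is isometric, up to scale, to a complex, quaternionic or octonionic hyperbolic space. No isometry of $Y$ is assumed to exist. As applications we obtain a coarse version of Cartan's characterization of symmetric spaces in negative curvature, and a hyperbolic rank rigidity theorem without group action.
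\end{abstract}

\section{Introduction}\label{sect:introduction}

The cross-ratio of four distinct points of a metric space is
$$[x_1,x_2,x_3,x_4]=\frac{d(x_1,x_3)\,d(x_2,x_4)}{d(x_1,x_4)\,d(x_2,x_3)}.$$
Given a homeomorphism $\theta$ of $[0,\infty)$, an embedding $f$ is {\em $\theta$-quasi-M\"obius} if $[f(Q)]\le\theta([Q])$ for all such quadruples $Q$. It is {\em M\"obius} if it preserves cross-ratios.

Let $Y$ be a complete, simply connected, smooth Riemannian manifold of dimension $n\ge2$ and sectional curvature at most $-1$. Its boundary $X=\di Y$ carries the Bourdon metrics $d_y(\xi,\xi')=e^{-(\xi|\xi')_y}$, $y\in Y$, and all of them have the same cross-ratios \cite{Bo1}. The geodesic symmetry $s_y(\exp_yv)=\exp_y(-v)$ induces a fixed point free involution $\phi_y$ of $X$. We call $\phi_y$ the {\em inversion} with center $y$. If $Y$ is symmetric, then the inversions are M\"obius.

Buyalo and Schroeder \cite{BS2} showed that M\"obius inversions detect symmetric spaces. They proved that a compact Ptolemy space which has a Ptolemy circle, and a unique space inversion for every sphere between two points, is the boundary of a rank one symmetric space. Freeman and Le Donne \cite{FL} obtained a related characterization and raised the problem of replacing M\"obius inversions by quasi-M\"obius ones. Both proofs in the M\"obius case rest on the group generated by the inversions. This tool is lost in the quasi-M\"obius case, because distortion accumulates under composition.

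We solve the quasi-M\"obius problem for the inversions of a Riemannian manifold. Consider the following properties.

\medskip\noindent
(G) Geometry: the sectional curvature of $Y$ is at most $-1$, and the curvature tensor and each of its covariant derivatives are bounded.

\smallskip\noindent
(Q) Quasi-inversions: the maps $\phi_y$, $y\in Y$, are $\theta$-quasi-M\"obius with one and the same $\theta$.

\smallskip\noindent
(V) Visual roundness: the visual maps $S_yY\to(X,d_y)$, $y\in Y$, of the round unit tangent spheres are uniformly quasisymmetric.

\medskip
Recall that $f$ is $\eta$-quasisymmetric if $d(fx,fx')/d(fx,fx'')\le\eta\bigl(d(x,x')/d(x,x'')\bigr)$ for distinct $x,x',x''$, where $\eta$ is a homeomorphism of $[0,\infty)$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $Y$ have property (G). Then $Y$ has property (Q) if and only if it has property (V) or is a rank one symmetric space of non-compact type.

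In particular, if (Q) holds and $X$ is not quasi-M\"obius equivalent to the round sphere, then $Y$ is isometric, up to scale, to a complex, quaternionic or octonionic hyperbolic space.
\end{thm}

The function $\theta$ is arbitrary, and neither an isometry of $Y$ nor a Ptolemy circle in $X$ is assumed to exist. Nevertheless the conclusion determines the metric itself.

\begin{rem}\label{rem:real}
The alternative (V) cannot be improved to constant curvature. By Proposition~\ref{pro:round}, it holds for every surface with (G). It also holds in every dimension for the compactly supported perturbations of a constant curvature metric that satisfy (G).
\end{rem}

The first application is a coarse form of Cartan's description of symmetric spaces as those whose geodesic symmetries are isometries.

\begin{cor}\label{cor:cartan}
Let $Y$ have property (G). The geodesic symmetries $s_y$ are quasi-isometries with constants independent of $y$ if and only if one of the following holds.
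\begin{itemize}
\item[(1)] $Y$ is symmetric.
\item[(2)] For some $\la\ge1$, the metrics on $T_yY$ induced by $\exp_y$, $y\in Y$, are uniformly comparable to the metric of constant curvature $-\la^2$ written in normal coordinates.
\end{itemize}
\end{cor}

The second application concerns circles. A Ptolemy circle in $X$ is a subset M\"obius equivalent to the round circle. Equivalently, it is the boundary of a totally geodesic plane of curvature $-1$ in $Y$, see \cite{Bo2}. Suppose that any two points of $X$ lie on such a circle. Then $Y$ is symmetric if it has a compact quotient (Hamenst\"adt \cite{Ha}) or is homogeneous (Connell \cite{Con}). This fails in general (Lin and Schmidt \cite{LS}). We replace the group by a condition along individual geodesics.

\begin{cor}\label{cor:rank}
Let $Y$ have property (G). Assume that
\begin{itemize}
\item[(1)] any two points of $X$ lie on a Ptolemy circle;
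\item[(2)] every normal Jacobi field with $J(0)=0$ and $|J(t)|=O(e^t)$ as $t\to+\infty$ has the form $J(t)=\sinh t\,E(t)$, $t\in\R$, with $E$ parallel.
\end{itemize}
Then $Y$ is symmetric. Both assumptions hold if, along every geodesic $\ga$, the $(-1)$-eigenspace of $R(\cdot,\ga')\ga'$ is nonzero and parallel, and the other eigenvalues on $\ga'^\perp$ are at most $-1-\ep$ for some $\ep=\ep(\ga)>0$.
\end{cor}

For closed manifolds the alternative (V) leads to constant curvature.

\begin{cor}\label{cor:closed}
A closed manifold of dimension at least three and curvature at most $-1$ is locally symmetric if and only if its universal cover has property (Q).
\end{cor}

The related rigidity theorems known to us are of two kinds. Pansu \cite{Pa} starts from a symmetric model. Bonk and Kleiner \cite{BK}, Kanai \cite{Ka}, Yue \cite{Yu}, Sadovskaya \cite{Sa}, Butler \cite{Bu}, and Connell, Nguyen and Spatzier \cite{CNS} use a cocompact group, as does the recent preprint \cite{OA} on Katok's entropy conjecture. Theorem~\ref{thm:main} needs neither a model nor a group. It does assume a Riemannian filling of bounded geometry, so it does not contain the theorems of \cite{BS2,FL} on abstract metric spaces.

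The proof has two parts. The first part, sections~\ref{sect:linearization} and \ref{sect:splitting}, turns (Q) into an exact statement about Jacobi fields. We show that $s_y$, followed by a suitable change of radius, has bounded derivative on all large spheres. The argument is an interpolation estimate in the spirit of Yomdin \cite{Yo}. It follows that the metrics on the space of stable Jacobi fields along a geodesic trace an almost straight curve in the space of positive quadratic forms. This gives either (V) or a smooth parallel splitting of the Jacobi equation. Smoothness is obtained by combining stable and unstable regularity, an idea that also appears in \cite{Bu,CNS}.

In the second part, sections~\ref{sect:klines} and \ref{sect:curvature}, we integrate the splitting to a family of totally geodesic submanifolds. Borrowing a term that \cite{BS2} uses for their counterparts at infinity, we call them $\K$-lines. The infinitesimal variations of a $\K$-line satisfy a Clifford relation, from which we compute the curvature of $Y$. The classification of symmetric spaces serves only to name the spaces in Theorem~\ref{thm:main}. The corollaries are proved in sect.~\ref{sect:applications}, and sect.~\ref{sect:preliminaries} collects background material.

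\tableofcontents

\section{Jacobi fields and spheres}\label{sect:preliminaries}

Throughout, $Y$ has property (G), its curvature is at least $-b^2$, and $m=n-1$. The letter $C$ denotes constants that depend only on $Y$, on $\theta$, and on the order of the derivatives involved. They never depend on a point or a geodesic. We write $a\asymp a'$ if $a/C\le a'\le Ca$.

\subsection{Stable and unstable Jacobi fields}

For $v\in SY$ let $\ga=\ga_v$ be the geodesic with $\ga'(0)=v$, and put $R_t=R(\cdot,\ga'(t))\ga'(t)$. Let $\cJ_v$ be the space of normal Jacobi fields, $J''+R_tJ=0$. It carries the symplectic form $\Om(J,K)=\langle J,K'\rangle-\langle J',K\rangle$ and the norms $\|J\|_t=|J(t)|+|J'(t)|$. As usual $T_vSY=\cJ_v\oplus\R Z$, where $Z$ generates the geodesic flow, and $SY$ has the Sasaki metric.

We have $\cJ_v=E^s\oplus E^u$, where the stable and unstable subspaces are Lagrangian. They are given by $J'=-U^sJ$ and $J'=U^uJ$ with symmetric operators $1\le U^s,U^u\le b$, see \cite{HI}. These satisfy
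\begin{equation}\label{eq:riccati}
(U^s)'=(U^s)^2+R_t,\qquad (U^u)'=-(U^u)^2-R_t.
\end{equation}
A Jacobi field in $\cJ_v$ that is bounded on $\R$ vanishes.

Put $\Si_t=U^s(t)+U^u(t)$, and define $G_t:E^s\to E^u$ by $(G_tJ)(t)=J(t)$. The fields vanishing at time $t$ form the space
$$V_t=\{G_tJ-J:J\in E^s\},\qquad\text{and}\quad (G_tJ-J)'(t)=\Si_tJ(t).$$
On $E^s$ we consider the positive forms
$$g_t(J,K)=\Om(J,G_tK)=\langle\Si_tJ(t),K(t)\rangle.$$
Differentiating with the help of (\ref{eq:riccati}), we get
\begin{equation}\label{eq:gprime}
g_t'(J,J)=-|\Si_tJ(t)|^2.
\end{equation}
Finally, $A_v(t)$ denotes the map $J'(0)\mapsto J(t)$, $J\in V_0$.

\begin{lem}\label{lem:constant}
A uniformly continuous function on $SY$ which is invariant under the geodesic flow is constant.
\end{lem}

\begin{proof}
After a shift of parameter, the tangent vectors of forward asymptotic geodesics approach each other, so the function has the same value on them. The same holds for backward asymptotic geodesics. Any two geodesics are joined by a finite chain of such pairs.
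\end{proof}

\subsection{Spheres}

\begin{lem}\label{lem:derivatives}
Let $r=\dist(y,\cdot)$. For each $j\ge1$ we have $|\nabla^jr|\le C$ on $\{r\ge1\}$. The same bounds hold for Busemann functions.
\end{lem}

\begin{proof}
For $r\ge1$ the Hessian $H=\nabla^2r$ vanishes on $\nabla r$. On the orthogonal complement it satisfies $1\le H\le b_1:=b\coth b$. Let $j\ge3$ and $T=\nabla^jr$, and assume the bounds for lower orders. Then $T$ is symmetric up to bounded terms. Differentiating $|\nabla r|^2=1$ exactly $j-1$ times shows that the contractions of $T$ with $\nabla r$ are bounded. One more differentiation gives
$$(\nabla_{\nabla r}T)(e_1,\dots,e_j)=-\sum_iT(e_1,\dots,He_i,\dots,e_j)+O(1)$$
for unit vectors $e_i$. Thus $\frac12\partial_r|T|^2\le-|T|^2+C|T|+C$. By (G), $T$ is bounded on $\{r=1\}$, and therefore on $\{r\ge1\}$. Busemann functions are limits of normalized distance functions.
\end{proof}

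Fix $y\in Y$ and put $S=S_yY$. For $|t|\ge1$ let $S_t$ be $S$ with the Riemannian metric induced by $w\mapsto\exp_y(tw)$. We denote its norm by $|e|_t$ and its distance by $|vw|_t$. Thus $|e|_t=|A_v(t)e|$ for $e\in T_vS$, and
\begin{equation}\label{eq:expansion}
e^{s-t}|e|_{\pm t}\le|e|_{\pm s}\le e^{b_1(s-t)}|e|_{\pm t},\qquad 1\le t\le s.
\end{equation}
By Lemma~\ref{lem:derivatives}, the manifolds $S_t$ have uniformly bounded geometry. That is, they have normal charts of a fixed size in which the metric is uniformly nondegenerate and has bounded derivatives of each order. Moreover, for $t,s$ of the same sign, the derivatives of the identity map $S_t\to S_s$ are bounded in terms of $|t-s|$.

For $v,w\in S$ we put $d^\pm(v,w)=d_y(\ga_v(\pm\infty),\ga_w(\pm\infty))$. By comparison with the hyperbolic plane,
\begin{equation}\label{eq:angle}
\sin\tfrac12\angle(v,w)\le d^\pm(v,w)\le1.
\end{equation}

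\begin{lem}\label{lem:scale}
If $d^\pm(v,w)=e^{1-t}$, then $|vw|_{\pm t}\asymp1$.
\end{lem}

\begin{proof}
We take the sign $+$. The Gromov product of the end points is $t-1$, so $\dist(\ga_v(t),\ga_w(t))\le C$ by thinness of triangles. If $t\le C+1$, then the diameter of $S_t$ is bounded. Otherwise we project the segment between these two points radially to the sphere of radius $t$ and use (\ref{eq:expansion}). In both cases $|vw|_t$ is bounded above.

If $|vw|_t\le e^{-b_1}$, then $|vw|_{t+1}\le1$. The Gromov product would then be at least $t+\frac12$, which is false.
\end{proof}

Together with (\ref{eq:expansion}), this gives a homeomorphism $\mu$ of $[0,\infty)$, independent of $y$, such that for all $t\ge1$
\begin{equation}\label{eq:control}
|vw|_{\pm t}\le\mu\bigl(e^td^\pm(v,w)\bigr),\qquad e^td^\pm(v,w)\le\mu\bigl(|vw|_{\pm t}\bigr).
\end{equation}

\section{Linearization of inversions}\label{sect:linearization}

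From here to the end of sect.~\ref{sect:curvature} we assume (Q), unless stated otherwise.

\subsection{Matched radii}

Take orthonormal $v,e\in S=S_yY$. By (\ref{eq:angle}), the triple $v,-v,e$ is $2^{-1/2}$-separated for both $d^+$ and $d^-$. A quasi-M\"obius map of bounded spaces with such a normalization is quasisymmetric, with uniform control \cite{Va}. Since $\phi_y$ is an involution, the identity $(S,d^+)\to(S,d^-)$ and its inverse are both $\eta$-quasisymmetric, with $\eta$ independent of $y$.

We say that a pair $(t,t')$ is {\em matched} at $v\in S$ if there is $v_1\in S$ with
$$d^+(v,v_1)=e^{1-t},\qquad d^-(v,v_1)=e^{1-t'}.$$
In this case $(t',t)$ is matched at $-v$. The pair $(1,1)$ is always matched. By connectedness of $S$, each number $\ge1$ occurs as the first entry of a pair matched at $v$, and also as the second entry of one.

\begin{lem}\label{lem:matched}
There are a constant $A$ and a homeomorphism $\nu$ of $[0,\infty)$, independent of $y$, with the following properties. Let $(t,t')$ be matched at $v$.
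\begin{itemize}
\item[(1)] $|vw|_{-t'}\le\nu(|vw|_t)$ for every $w\in S$.
\item[(2)] If $(s,s')$ is matched at $w$, where $|vw|_t\le1$ and $|s-t|\le1$, then $|s'-t'|\le A$.
\end{itemize}
\end{lem}

\begin{proof}
Quasisymmetry gives $e^{t'-1}d^-(v,w)\le\eta(e^{t-1}d^+(v,w))$, and (1) follows from (\ref{eq:control}).

For (2), let $v_1,w_1$ be the points that realize the two pairs. The set $\{v,v_1,w,w_1\}$ has $d^+$-diameter at most $Ce^{-t}$, and $d^+(v,v_1)\asymp d^+(w,w_1)\asymp e^{-t}$. By quasisymmetry, both $d^-(v,v_1)$ and $d^-(w,w_1)$ are comparable to its $d^-$-diameter.
\end{proof}

\subsection{Comparison of Jacobi fields}

\begin{pro}\label{pro:linear}
If $(t,t')$ is matched at $v$, then $|J(t)|\asymp|J(-t')|$ for every $J\in\cJ_v$ with $J(0)=0$.
\end{pro}

\begin{proof}
Let $h_{t,t'}:S_t\to S_{-t'}$ be the identity map, and write $D^jh=\nabla^{j-1}dh$. It suffices to bound $dh_{t,t'}(v)$, because the opposite inequality is the same statement for $-v$.

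Fix an integer $l\ge2$ with $e^{b_1A-l}\le1/4$. For $T\ge2$ put
$$M=\sup\ \max_{1\le j\le l}|D^jh_{t,t'}(v)|^{1/j},$$
where the supremum is over all $v\in S$ and all pairs matched at $v$ with $t\le T$. By Lemma~\ref{lem:matched}(2) we have $t'\le1+At$. Hence $M$ is finite, and the pairs with $t\le2$ contribute at most $C$. We show that $M$ is bounded independently of $T$ and $y$. Assume that $M$ is large.

Let $(t,t')$ be matched at $v$, with $t\le T$. For $w$ with $|vw|_t\le1$ choose a pair $(t,t'')$ matched at $w$. The map $h_{t,t'}$ is $h_{t,t''}$ followed by the identity $S_{-t''}\to S_{-t'}$, and $|t'-t''|\le A$. By the chain rule,
$$|D^jh_{t,t'}(w)|\le CM^j,\qquad 1\le j\le l.$$
By Lemma~\ref{lem:matched}(1), $h_{t,t'}$ maps the ball of radius $1/M$ about $v$ into the ball of radius $\nu(1/M)$. Write this map in normal charts and rescale the source by $M$. We obtain a map of the unit Euclidean ball with $C^l$-norm at most $C$ and $C^0$-norm at most $\nu(1/M)$. Interpolation between these norms gives
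\begin{equation}\label{eq:interpolation}
|D^jh_{t,t'}(v)|\le\ep(M)M^j,\qquad 1\le j<l,
\end{equation}
where $\ep(M)\to0$ as $M\to\infty$, uniformly in all other data.

Now let $2\le t\le T$, and choose a pair $(t-1,t'')$ matched at $v$. Then $h_{t,t'}=F_2\circ h\circ F_1$, where $h=h_{t-1,t''}$, and $F_1:S_t\to S_{t-1}$ and $F_2:S_{-t''}\to S_{-t'}$ are identity maps. These two maps have bounded derivatives, and
$$|dF_1|\le e^{-1},\qquad |dF_2|\le e^{b_1A}.$$
In the chain rule for $D^lh_{t,t'}(v)$, exactly one term contains $D^lh$. Its norm is at most $e^{b_1A-l}M^l\le M^l/4$. Every other term is bounded by $C$ times a nonempty product of factors $|D^jh(v)|$, in which all $j<l$ and the sum of the orders is at most $l$. By (\ref{eq:interpolation}) applied to $h$,
$$|D^lh_{t,t'}(v)|\le\bigl(\tfrac14+C\ep(M)\bigr)M^l.$$
So if $M$ exceeds a certain constant, then every term in its definition is at most $2^{-1/l}M$. This is impossible.
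\end{proof}

\section{Splitting of the Jacobi equation}\label{sect:splitting}

\subsection{Exponents}

The next lemma is a nonpositively curved version of Hyers' theorem on almost additive maps \cite{Hy}.

\begin{lem}\label{lem:hyers}
Let $c$ be a continuous map from $\R$ to a proper $\CAT(0)$ space. Assume that for all $a,h$ the point $c(a)$ lies within distance $C$ of the midpoint of $c(a-h)$ and $c(a+h)$. Then there is an affinely parameterized geodesic $c_0$ with $\dist(c(a),c_0(a))\le2C$ for all $a\in\R$.
\end{lem}

\begin{proof}
On a compact interval, let $c_0$ be the affinely parameterized segment with the same ends as $c$, and put $f=\dist(c,c_0)$. Convexity of the metric gives $f(a)\le C+\frac12(f(a-h)+f(a+h))$. Take for $a$ a maximum point of $f$, and for $h$ its distance to the nearer end. Then $\max f\le C+\frac12\max f$. Now exhaust $\R$ by intervals and pass to a limit.
\end{proof}

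Along $\ga_v$ we put $u(t)=-\frac12\log\det(g_0^{-1}g_t)$. By (\ref{eq:gprime}), $u'=\frac12\tr\Si_t\in[m,bm]$.

\begin{pro}\label{pro:exponents}
There are numbers $0<\la_1<\dots<\la_k$ and, for every $v\in SY$, $\Om$-dual decompositions $E^s=\bigoplus E_i^s$ and $E^u=\bigoplus E_i^u$ into nonzero subspaces, such that for all $t\in\R$
\begin{equation}\label{eq:exponents}
|J(t)|^2\asymp\sum_ie^{-2\la_iu(t)}|J_i(0)|^2,\qquad
|K(t)|^2\asymp\sum_ie^{2\la_iu(t)}|K_i(0)|^2.
\end{equation}
Here $J=\sum J_i\in E^s$ and $K=\sum K_i\in E^u$. The numbers $k$, $\la_i$ and $\dim E_i^s$ do not depend on $v$. If $(t,t')$ is matched at $\ga_v'(s)$, then
\begin{equation}\label{eq:ubalance}
|u(s+t)+u(s-t')-2u(s)|\le C.
\end{equation}
\end{pro}

\begin{proof}
We identify $E^u$ with the dual of $E^s$ by means of $\Om$. Then $G_t$ becomes $g_t$, and $g_t^{-1}(K,K)\asymp|K(t)|^2$ for $K\in E^u$. Let $J\in E^s$ and $t,t'\ge1$. In the field $G_sJ-J\in V_s$, the unstable term dominates at time $s+t$, and the stable term dominates at time $s-t'$. Thus
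$$|(G_sJ-J)(s+t)|^2\asymp g_{s+t}^{-1}(g_sJ,g_sJ),\qquad|(G_sJ-J)(s-t')|^2\asymp g_{s-t'}(J,J).$$
For a pair $(t,t')$ matched at $\ga_v'(s)$, Proposition~\ref{pro:linear} now gives
\begin{equation}\label{eq:reflection}
g_s\,g_{s+t}^{-1}\,g_s\asymp g_{s-t'}.
\end{equation}

The positive forms on $E^s$ make up a symmetric space of nonpositive curvature, in which comparable forms are at bounded distance. The left hand side of (\ref{eq:reflection}) is the reflection of $g_{s+t}$ in the point $g_s$. Taking determinants gives (\ref{eq:ubalance}).

Define a uniformly Lipschitz curve $c$ by $c(u(t))=g_t$. By (\ref{eq:reflection}) and (\ref{eq:ubalance}), for $h\ge bm$ the reflection of $c(a+h)$ in $c(a)$ lies within distance $C$ of $c(a-h)$. For $0\le h\le bm$ this follows from the Lipschitz bound. Hence Lemma~\ref{lem:hyers} applies to $c$. Every geodesic in the space of forms can be written as $a\mapsto\bigoplus_ie^{-2\la_ia}g^{(i)}$, with positive forms $g^{(i)}$ on the summands of a decomposition of $E^s$. This gives the first formula in (\ref{eq:exponents}), and the second follows by duality. The $\la_i$ are positive because stable fields decay.

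It remains to show that the exponents and their multiplicities are constant. For $t\ge1$ the singular values $a_j(v,t)$ of $A_v(t)$ are comparable to the numbers $e^{\la_iu(t)}$, taken with multiplicities. Taking determinants shows that $\sum\la_i\dim E_i^s=1$ and $\det A_v(t)\asymp e^{u(t)}$. So the exponents, listed with multiplicities, are the limits of
$$\log a_j(v,t)/\log\det A_v(t)$$
as $t\to\infty$, and the convergence is uniform in $v$. For fixed $t$ these functions are uniformly continuous on $SY$, by (G). The exponents are invariant under the geodesic flow, so Lemma~\ref{lem:constant} applies.
\end{proof}

\subsection{The case of one exponent}

If $k=1$, then the singular values of $A_v(t)$ are uniformly comparable to each other. The following proposition does not use (Q).

\begin{pro}\label{pro:round}
Assume that the singular values of $A_v(t)$ are comparable to each other, uniformly in $v\in SY$ and $t\ge1$. Then $Y$ has property (V).
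\end{pro}

\begin{proof}
Fix $y$, and put $j(v,t)=\frac1m\log\det A_v(t)$ for $v\in S_yY$. Then $\partial_tj=\frac1m\Delta r\in[1,b_1]$. Suppose that $|vw|_t\le C$. By Lemma~\ref{lem:derivatives} and (\ref{eq:expansion}),
$$|j(v,t)-j(w,t)|\le C+C\int_1^t|vw|_s\,ds\le C.$$
Thus, on a ball of bounded radius about $v$ in $S_t$, the norm $|\cdot|_t$ is comparable to $e^{j(v,t)}$ times the round norm. By Lemma~\ref{lem:scale}, $d^+(v,w)=e^{1-t}$ implies $\angle(v,w)\asymp e^{-j(v,t)}$. Since $1\le\partial_tj\le b_1$, the ratios $d^+(v,w)/d^+(v,w')$ and $\angle(v,w)/\angle(v,w')$ control each other.
\end{proof}

\subsection{The fast subspace}

From here to the end of sect.~\ref{sect:curvature} we assume that $k\ge2$. We put
$$\cF^s=E_k^s,\quad\cF^u=E_k^u,\quad\cS^s=\bigoplus_{i<k}E_i^s,\quad\cS^u=\bigoplus_{i<k}E_i^u,$$
and $\cF=\cF^s\oplus\cF^u$, $\cS=\cS^s\oplus\cS^u$. These subspaces of $\cJ_v$ are determined by growth rates, so they are invariant under the geodesic flow. The spaces $\cF$ and $\cS$ are $\Om$-orthogonal. Let $p=\dim\cF^s\ge1$ and $q=m-p\ge1$.

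\begin{pro}\label{pro:parallel}
There is a $p$-dimensional subspace $\cP(v)=\cP(-v)$ of $v^\perp$, parallel along $\ga_v$, such that $\cF$ consists of the normal Jacobi fields with values in $\cP$, and $\cS$ consists of those with values in $\cP^\perp$.
\end{pro}

\begin{proof}
Let $J\in V_s$. By (\ref{eq:exponents}), $\Om(J,\cF^s)=0$ if and only if $|J(s+t)|=o(e^{\la_ku(s+t)})$ as $t\to\infty$. Similarly, $\Om(J,\cF^u)=0$ if and only if $|J(s-t')|=o(e^{-\la_ku(s-t')})$ as $t'\to\infty$. The two conditions are equivalent, by Proposition~\ref{pro:linear} and (\ref{eq:ubalance}). Since $\Om(J,K)=-\langle J'(s),K(s)\rangle$, the values of $\cF^s$ and of $\cF^u$ at time $s$ form one and the same subspace $\cP$. In particular, $G_s\cF^s=\cF^u$.

For $J\in\cF^s$, the field $G_sJ-J$ is a section of $\cP$ that vanishes at $s$. Its derivative $\Si_sJ(s)$ therefore lies in $\cP$, so $\Si_s\cP=\cP$. The space $\cS^s$ annihilates $\cF^u=G_s\cF^s$, and hence it is the $g_s$-orthogonal complement of $\cF^s$. Its values at time $s$ thus fill $\cP^\perp$. The space $\cS^u$ is the annihilator of $\cF^s$ in $E^u$, so $\cS^u=G_s\cS^s$, and it has the same values.

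For $J\in\cF$ and $K\in\cS$ we now have $\langle J,K\rangle\equiv0$ and $\Om(J,K)=0$. These give $\langle J',K\rangle=0$, so $\cP$ is parallel. Reversing the geodesic exchanges $\cF^s$ and $\cF^u$, which gives $\cP(-v)=\cP(v)$.
\end{proof}

\subsection{Smoothness}

We use two classical results.

The first is roughness of exponential dichotomies \cite[Lecture~4]{Cop}. Suppose that a linear system on $[0,\infty)$ has an exponential dichotomy. Then, under perturbations of the coefficients that are small in the supremum norm, the space of bounded solutions keeps its dimension. This space is given by a convergent Neumann series in the perturbation. So it depends analytically on the perturbation, with bounds determined by the constants of the dichotomy.

The second is Journ\'e's theorem \cite{Jo}. Given two transverse continuous foliations with uniformly smooth leaves, a function that is uniformly smooth along the leaves of both is smooth.

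\begin{pro}\label{pro:smooth}
The subspace $\cP(v)$ depends smoothly on $v\in SY$, and its first derivatives are bounded.
\end{pro}

\begin{proof}
Let $\beta$ be a Busemann function and $f_t$ the flow of $-\nabla\beta$. The vectors $-\nabla\beta(x)$, $x\in Y$, form a weak stable leaf. By Lemma~\ref{lem:derivatives}, these leaves and the horospheres are uniformly smooth. Since $f_t$ contracts horospheres exponentially, the chain rule shows that its derivatives of each order are bounded uniformly in $t\ge0$.

The stable Jacobi fields along $t\mapsto f_t(x)$ are the solutions of $J'=-(\nabla^2\beta)J$ in the bundle $\ker d\beta$. Fix $x_0$, and let $\dist(x,x_0)\le1$. We trivialize this bundle by parallel transport, first along the orbit of $x_0$ and then along the $f_t$-image of the segment $x_0x$. The equation becomes $\dot J=B(x,t)J$ in a fixed Euclidean space. The matrix $B$ and its $x$-derivatives of each order are bounded uniformly in $t\ge0$.

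Add to $B$ the scalar $\frac12(\la_{k-1}+\la_k)u'(t)$, where $u$ is taken along the orbit of $x_0$. By (\ref{eq:exponents}), the new system has an exponential dichotomy at $x_0$ with uniform constants. Its bounded solutions are those that start in $\cP$. By roughness, for $x$ near $x_0$ the bounded solutions form a $p$-dimensional space, which is smooth in $x$ with uniform bounds. By (\ref{eq:exponents}) along the orbit of $x$, this space corresponds to $E_i^s\oplus\dots\oplus E_k^s$ for some $i$. Its dimension forces $i=k$.

Thus $\cP$ is smooth along weak stable leaves, with uniform bounds for the derivatives of each order. Since $\cP(-v)=\cP(v)$, the same holds along unstable leaves. In particular $\cP$ is continuous, and by interpolation so are its leafwise derivatives. By Journ\'e's theorem, $\cP$ is smooth. Its first derivatives are bounded because $E^s$, $E^u$ and $Z$ are uniformly transverse.
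\end{proof}

\section{$\K$-lines}\label{sect:klines}

\subsection{Existence}

We put $\Pi(v)=\R v\oplus\cP(v)$ and call $P(v)=\exp\Pi(v)$ a {\em $\K$-line}. It is a closed submanifold of dimension $p+1$, and it depends smoothly on $v$.

\begin{pro}\label{pro:klines}
Every $\K$-line $P$ is totally geodesic, and $P(w)=P$ for all $w\in SP$.
\end{pro}

\begin{proof}
We first show that the distribution $\cD=\cF\oplus\R Z$ on $SY$ is integrable. It is smooth and flow invariant, so $[Z,\cD]\subset\cD$. The remaining obstruction is the tensor
$$\tau(J_1,J_2,K)=\Om([J_1,J_2],K),\qquad J_1,J_2\in\cF,\ K\in\cS,$$
where $\Om$ is extended by zero on $Z$. This tensor is flow invariant, and it is bounded by Proposition~\ref{pro:smooth}. Hence
$$|\tau(J_1,J_2,K)|\le C\|J_1\|_t\|J_2\|_t\|K\|_t$$
for every $t$. Take each argument in one of the spaces $E_i^s$, $E_i^u$. The right hand side is then at most a constant times $e^{\la u(t)}$, where $\la=\pm\la_k\pm\la_k\pm\la_i$ and $i<k$. Since $\la\ne0$, letting $t$ tend to one of $\pm\infty$ gives $\tau=0$.

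Let $L$ be a leaf of $\cD$. The differential of the projection $L\to Y$ at $w$ has image $\Pi(w)$, so it has constant rank $p+1$. A small open subset of $L$ therefore projects onto a submanifold $P'$ whose tangent spaces are the $\Pi(w)$. By dimension, this subset is open in $SP'$. The geodesics of $Y$ with these initial vectors stay in $P'$ for a short time. So the second fundamental form of $P'$ vanishes on an open set of directions at each point, and $P'$ is totally geodesic.

Now let $v\in L$ have foot point $x$. By the preceding paragraph and continuity, the set of unit vectors $w\in\Pi(v)$ with $\Pi(w)=\Pi(v)$ is open and closed in the unit sphere of $\Pi(v)$. It is therefore the whole sphere, and this sphere lies in $L$. By flow invariance, the radial unit vectors of $P=P(v)$ lie in $L$. Hence, near each point other than $x$, $P$ coincides with one of the submanifolds $P'$. So $P$ is totally geodesic. Its tangent spaces equal $\Pi(w)$ for radial $w$, and therefore for all $w\in SP$.
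\end{proof}

\subsection{Variations of a $\K$-line}

Fix a $\K$-line $P$, and let $N$ be its normal bundle, of rank $q$. A smooth curve $v(\ep)$ in $SY$ with $v(0)=v\in SP$ defines a family of $\K$-lines $P(v(\ep))$. The normal part of its variation field is a section $W$ of $N$. Let $\cW$ be the set of these sections.

The set $\cW$ does not depend on $v$, because the same family can be obtained from a curve starting at any other vector of $SP$. The section $W$ depends linearly on $v'(0)$, and it vanishes if $v'(0)$ is tangent to $SP$. Its restriction to $\ga_v$ is the $\cS$-component of the Jacobi field $v'(0)$. Hence $\cW$ is a vector space of dimension $2q$, and {\em restriction to any geodesic of $P$ is an isomorphism $\cW\to\cS$}.

At the foot point $x$ of $v$, the map $\nabla W:T_xP\to N_x$ is the covariant velocity of the subspace $\Pi(v(\ep))$. By Proposition~\ref{pro:smooth},
\begin{equation}\label{eq:elliptic}
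|\nabla_eW|\le C\bigl(|W(x)|+|\nabla_vW|\bigr)
\end{equation}
for all unit vectors $v,e\in T_xP$ and all $W\in\cW$.

For $w\in TP$ we define a skew form on the fixed space $\cW$ by
$$\Om_w(W,\wt W)=\langle W,\nabla_w\wt W\rangle-\langle\nabla_wW,\wt W\rangle.$$
It is linear in $w$ on each tangent space. For a unit vector $w$ it is the restriction of $\Om$ to $\cS\subset\cJ_w$. It is therefore nondegenerate and invariant under the geodesic flow of $P$.

For orthonormal $v,e\in T_xP$ we define an endomorphism $I=I_{v,e}$ of $\cW$ by
\begin{equation}\label{eq:defI}
\Om_e(W,\wt W)=\Om_v(IW,\wt W)=\Om_v(W,I\wt W).
\end{equation}
The space $\cW_x=\{W\in\cW:W(x)=0\}$ is Lagrangian for both forms, so $I$ preserves it. Formula (\ref{eq:defI}) then gives
\begin{equation}\label{eq:Ivertical}
\nabla_v(IW)=\nabla_eW,\qquad W\in\cW_x.
\end{equation}

\begin{lem}\label{lem:determinant}
In a fixed basis of $\cW$ we have $\det\Om_w=\delta|w|^{2q}$ for all $w\in TP$, with a constant $\delta>0$. In particular, $I_{v,e}^2+1$ is nilpotent.
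\end{lem}

\begin{proof}
The function $f(w)=\log\det\Om_w$ on $SP$ is smooth and flow invariant. Along a geodesic of $P$ its differential therefore equals $\Om(\cdot,K)$ for a normal Jacobi field $K$ of $P$, and $-K(t)$ is the vertical gradient of $f$. The vertical derivative of $f$ at $v$ in the direction $e$ is $\tr I_{v,e}$, which is bounded by (\ref{eq:elliptic}). So $K$ is bounded, hence zero, and $f$ is constant. For $w=v+se$ this gives $\det(1+sI)=(1+s^2)^q$.
\end{proof}

\section{Curvature of $Y$}\label{sect:curvature}

\subsection{Curvature of $\K$-lines}

Let $\ga=\ga_v$ be a geodesic of a $\K$-line $P$. We identify $\cW$ with $\cS^s\oplus\cS^u$ along $\ga$. For $e\in\cP(v)$, let $e(t)$ be the parallel field with $e(0)=e$, and let $\Om_e^s$, $\Om_e^u$ be the restrictions of $\Om_e$ to $\cS^s$, $\cS^u$.

\begin{pro}\label{pro:fast}
There is a constant $\kappa>0$ such that $U^s=U^u=\kappa$ and $R_t=-\kappa^2$ on $\cP$, along every geodesic of $Y$. Moreover,
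\begin{equation}\label{eq:blocks}
\Om_{e(t)}=e^{-\kappa t}\,\Om_e^s\oplus e^{\kappa t}\,\Om_e^u.
\end{equation}
\end{pro}

\begin{proof}
For $W,\wt W\in\cW$, the 1-form $w\mapsto\Om_w(W,\wt W)$ is constant along geodesics. It is therefore dual to a Killing field of $P$. The component $K$ of this field normal to $\ga$ is a Jacobi field in $\cF$. We have
$$\Om_{e(t)}(W,\wt W)=\langle K(t),e(t)\rangle,\qquad|K(t)|\le C\|W\|_t\|\wt W\|_t,$$
where the inequality comes from (\ref{eq:elliptic}).

If $W\in E_i^s$ and $\wt W\in E_j^u$ with $i,j<k$, then $|K(t)|=O(e^{(\la_j-\la_i)u(t)})$ on $\R$. Since $|\la_j-\la_i|<\la_k$, we get $K=0$. If $W,\wt W\in\cS^s$, then $K(t)\to0$ as $t\to+\infty$, so $K\in\cF^s$. Similarly, $K\in\cF^u$ if $W,\wt W\in\cS^u$.

Let $T^s(t)$ and $T^u(t)$ be the maps $K(0)\mapsto K(t)$ for $K\in\cF^s$ and $K\in\cF^u$, written in a parallel frame. We have shown that
$$\Om_{e(t)}=\Om^s_{T^s(t)^*e}\oplus\Om^u_{T^u(t)^*e}.$$
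The determinants of $\Om_e^s$ and $\Om_e^u$ are homogeneous polynomials of degree $q$ in $e$. By Lemma~\ref{lem:determinant}, their product is a nonzero multiple of $|e|^{2q}$. So the absolute value of each is a multiple of $|e|^q$. This is trivial for $p=1$, and for $p\ge2$ it holds because $|e|^2$ is irreducible over $\R$. Lemma~\ref{lem:determinant} at time $t$ now gives
$$|T^s(t)^*e|^2\,|T^u(t)^*e|^2=|e|^4.$$
By the same factorization argument, $T^s(t)$ and $T^u(t)$ are conformal, with reciprocal coefficients.

Differentiating at $t=0$, we find that $U^s$ and $U^u$ act on $\cP(v)$ by the same scalar $\kappa(v)$. This holds for every $v\in SY$. By (\ref{eq:riccati}), on $\cP$ we have $\kappa'=\kappa^2+R_t=-\kappa'$. Thus $\kappa$ is flow invariant and $R_t=-\kappa^2$ on $\cP$. The function $\kappa^2$ is uniformly continuous by (G) and Proposition~\ref{pro:smooth}, so it is constant by Lemma~\ref{lem:constant}. Formula (\ref{eq:blocks}) follows.
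\end{proof}

No further estimates are needed, and we rescale $Y$ so that $\kappa=2$. Every $\K$-line then has constant curvature $-4$. Let $e\in\cP(v)$ be a unit vector, and put $I(t)=I_{\ga'(t),e(t)}$ and $I=I(0)$. By (\ref{eq:blocks}), $I$ exchanges $\cS^s$ and $\cS^u$, and
\begin{equation}\label{eq:It}
I(t)=e^{-2t}I\ \text{ on }\cS^s,\qquad I(t)=e^{2t}I\ \text{ on }\cS^u.
\end{equation}
In particular, $I(t)^2=I^2$.

\subsection{The Clifford relation}

\begin{lem}\label{lem:clifford}
For all orthonormal $v,e\in T_xP$ we have $I_{v,e}^2=-1$.
\end{lem}

\begin{proof}
The vectors $v,e$ are tangent to a totally geodesic plane $Q\subset P$, which we orient. For $w\in SQ$ let $I=I_{w,w^\perp}$ and $B=I^2+1$. The function $B$ on $SQ$ has nilpotent values and is flow invariant. Let $\partial$ generate the rotations of the fibers of $SQ$. From $\partial\Om_w=\Om_{w^\perp}$ and $\partial\Om_{w^\perp}=-\Om_w$ we obtain
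$$\partial I=-B,\qquad\partial B=-2IB.$$

Assume that $B\not\equiv0$, and let $a\ge1$ be maximal with $F=B^a\not\equiv0$. Then $BF=0$. Hence $\partial F=-2aIF$ and $\partial^2F=-4a^2F$. So $F=F_++\overline{F_+}$, where $\partial F_+=2iaF_+$.

The field $Z$ shifts Fourier modes on the fibers by $\pm1$, see \cite{GK}. Thus $ZF_+$ has only positive modes, and $ZF=0$ implies $ZF_+=0$. It follows that $[\partial,Z]F_+=0$, and then $[Z,[\partial,Z]]F_+=0$. The last commutator is a nonzero multiple of $\partial$, because $Q$ has nonzero curvature. So $F_+=0$, a contradiction.
\end{proof}

\subsection{Curvature normal to $\K$-lines}

\begin{lem}\label{lem:sum}
Let $v,e\in T_xP$ be orthonormal and $W\in\cW_x$. Write $W=G_0J-J$ along $\ga_v$, with $J\in\cS^s$. Then
$$|\nabla_vW|^2+|\nabla_eW|^2=4g_0(J,J).$$
\end{lem}

\begin{proof}
Define an endomorphism of $\cS^s$ by $L_t=e^{2t}IG_t$. The map $J\mapsto G_tJ-J$ identifies $\cS^s$ with $\cW_{\ga(t)}$. By (\ref{eq:It}), $I(t)$ corresponds to $-L_t$ under this identification. Hence $L_t^2=-1$ and $L_t'L_t=-L_tL_t'$.

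On $\cS^s$ put $\wt g_t=e^{2t}g_t$. Since $e^{2t}G_t=-IL_t$, formula (\ref{eq:defI}) gives
$$\wt g_t(J,K)=-\Om_e(J,L_tK).$$
This form is symmetric, so $L_t$ preserves $\Om_e$. With $L=L_0$ we obtain
$$\wt g_0(LJ,LJ)=\wt g_0(J,J),\qquad\wt g_0'(LJ,LJ)=-\wt g_0'(J,J).$$
By (\ref{eq:gprime}),
$$|\nabla_vW|^2=-g_0'(J,J)=2g_0(J,J)-\wt g_0'(J,J).$$
The same formula for $IW$, together with (\ref{eq:Ivertical}), gives $|\nabla_eW|^2=2g_0(J,J)+\wt g_0'(J,J)$.
\end{proof}

\begin{lem}\label{lem:equal}
In the situation of Lemma~\ref{lem:sum} we have $|\nabla_eW|=|\nabla_vW|$.
\end{lem}

\begin{proof}
Let $p\ge2$. By Lemma~\ref{lem:sum}, $|\nabla_eW|$ is the same for all unit vectors $e\in T_xP$ orthogonal to a given unit vector. Since $\dim P\ge3$, any two unit vectors have a common perpendicular, and the claim follows.

Let $p=1$. We treat the planes $\Pi(w)$, $w\in S_xY$, as a great circle fibration, cf.\ \cite{GW,Mc}. The operator $I$ is a complex structure on $\cW_x$, so $q$ is even and $n=2d\ge4$. The sphere $S_xY$ is simply connected. Hence there is a smooth unit section $e(w)\in\cP(w)$ with $e(v)=e$. By continuity, on each plane $\Pi(w)$ it is a rotation through a right angle. The set
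$$\Gamma=\{r(w+ie(w)):w\in S_xY,\ r>0\}\subset T_xY\otimes\C$$
is therefore invariant under $\C^*$. It is a smooth graph over $T_xY\setminus\{0\}$. It consists of null vectors for the complex bilinear extension of the metric.

The tangent space of $\Gamma$ at $v+ie$ is the sum of $\C(v+ie)$ and the space of vectors
$$\nabla_vW+i\nabla_eW,\qquad W\in\cW_x.$$
By (\ref{eq:Ivertical}) and Lemma~\ref{lem:clifford}, multiplying such a vector by $i$ amounts to replacing $W$ by $-IW$. The same holds at every point of $\Gamma$, so $\Gamma$ is a complex submanifold.

Thus $B=\Gamma/\C^*$ is a compact connected complex submanifold of $\C P^{n-1}$ of dimension $d-1$. The circle bundle of its tautological line bundle is the sphere $S^{2d-1}$. By the Gysin sequence, the $(d-1)$st power of the hyperplane class generates $H^{2d-2}(B;\Z)$. So $B$ has degree one and is a projective subspace. Hence $\Gamma\cup\{0\}$ is a linear space of null vectors, and it contains its own tangent vectors. In particular $\nabla_vW+i\nabla_eW$ is null, which gives the claim.
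\end{proof}

\begin{pro}\label{pro:symmetric}
If $Y$ has properties (G) and (Q), and $k\ge2$, then $Y$ is a rank one symmetric space of nonconstant curvature.
\end{pro}

\begin{proof}
In the notation of Lemma~\ref{lem:sum} we have $\nabla_vW=\Si_0J(0)$. Lemmas~\ref{lem:sum} and \ref{lem:equal} give
$$|\Si_0z|^2=2\langle\Si_0z,z\rangle\qquad\text{for all }z\in N_x.$$
The positive symmetric operator $\Si_0$ preserves $N_x$, so it equals $2$ there. This holds for every $v\in SY$. By (\ref{eq:riccati}), on $\cP^\perp$ we get $(U^s)^2-(U^u)^2=\Si'=0$. Hence $U^s=U^u=1$ and $R_t=-1$ on $\cP^\perp$.

Along each geodesic, $R_t$ now equals $-4$ and $-1$ on two complementary parallel subbundles. So $(\nabla_vR)(\cdot,v)v=0$ for all $v$. By polarization and the Bianchi identities this implies $\nabla R=0$, see \cite[Chapter~2]{Be}. Since $Y$ is complete and simply connected, it is symmetric. Its rank is one because its curvature is negative.
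\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (Q). If $k=1$, then (V) holds by Proposition~\ref{pro:round}. If $k\ge2$, then $Y$ is symmetric of nonconstant curvature by Proposition~\ref{pro:symmetric}.

Conversely, the inversions of a symmetric space are induced by isometries, so they are M\"obius. Under (V), the visual map conjugates the antipodal map of $S_yY$ to $\phi_y$. So the maps $\phi_y$ are uniformly quasisymmetric on $(X,d_y)$. Quasisymmetric maps are quasi-M\"obius with uniform control \cite{Va}. This gives (Q), and also the last assertion of the theorem.
\end{proof}

\section{Applications}\label{sect:applications}

\subsection{Quasi-isometric symmetries}

\begin{proof}[Proof of Corollary~\ref{cor:cartan}]
In case (1) the maps $s_y$ are isometries. In case (2) they are uniformly bi-Lipschitz, since $s_y=-\operatorname{id}$ in normal coordinates.

Conversely, uniform quasi-isometries induce uniformly quasi-M\"obius boundary maps \cite[Chapter~5]{BS1}, so (Q) holds. By Proposition~\ref{pro:symmetric} we may assume that $k=1$.

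Let $(t,t')$ be matched at $v$ by means of $v_1$. The points $\ga_v(t)$ and $\ga_{v_1}(t)$ are at bounded distance. Hence so are their images $\ga_v(-t)$ and $\ga_{v_1}(-t)$ under $s_y$. This gives $t'\ge t-C$, and by symmetry $|t-t'|\le C$.

By (\ref{eq:ubalance}) and Lemma~\ref{lem:hyers} for the real line, $|u(t)-c(v)t|\le C$ for some number $c(v)$. The function $c$ is flow invariant, and it is the uniform limit of $t^{-1}\log\det A_v(t)$. By Lemma~\ref{lem:constant} it is constant. With $\la=c/m$, all singular values of $A_v(t)$ are comparable to $\la^{-1}\sinh\la t$ for $t>0$. This is (2).
\end{proof}

\subsection{Ptolemy circles and hyperbolic rank}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
We check (Q). Fix $y$ and distinct $v,w\in S=S_yY$. Their forward end points lie on the boundary of a totally geodesic plane of curvature $-1$. Let $y'$ be the point of this plane closest to $y$. On the boundary of the plane we have $d_y\asymp e^{-\dist(y,y')}d_{y'}$ by thinness of triangles, and $d_{y'}$ is half the chordal metric. Hence $v$ and $w$ are joined by a curve $c:[0,\ell]\to S$ which is 1-Lipschitz for $d^+$, with $\ell\le Cd^+(v,w)$.

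Let $t\ge1$. By Lemma~\ref{lem:scale} and (\ref{eq:expansion}), $|c(a)c(a')|_t\le Ce^t|a-a'|$ whenever $|a-a'|\le e^{1-t}$. So $c$ is Lipschitz in $S$, and at each point of differentiability $|\dot c|_t\le Ce^t$ for all $t\ge1$. By assumption (2), $|\dot c|_{-t}=|\dot c|_t$. Integration gives $|vw|_{-t}\le Ce^t\ell$. Choose $t$ with $d^-(v,w)=e^{1-t}$. Lemma~\ref{lem:scale} then gives
$$d^-(v,w)\le C\ell\le Cd^+(v,w).$$
The involutions $\phi_y$ are therefore uniformly bi-Lipschitz on $(X,d_y)$, and (Q) holds.

If $k\ge2$, then $Y$ is symmetric by Proposition~\ref{pro:symmetric}. Let $k=1$. By (1), each geodesic carries a nonzero Jacobi field $\sinh t\,E(t)$. So all fields in $V_0$ are $O(e^t)$, and by (2) the curvature is identically $-1$.

Finally, assume the condition on the eigenspaces. The component of $J\in V_0$ orthogonal to the $(-1)$-eigenspace is a Jacobi field. If it is nonzero, then it grows at least like $e^{t\sqrt{1+\ep}}$. This gives (2).

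Every $v\in S_yY$ lies in a tangent plane of curvature $-1$. For any orthonormal basis $w,e$ of this plane, $e$ is a $(-1)$-eigenvector of $R(\cdot,w)w$, because $-1$ is the maximal curvature. So $\sinh t\,e(t)$ is a Jacobi field along $\ga_w$. The restriction of $\exp_y$ to the plane is therefore an isometric immersion of $\hyp^2$. By the $\CAT(-1)$ comparison it does not decrease distances, so it is an isometric embedding. This gives (1).
\end{proof}

\subsection{Closed manifolds}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
The universal cover has property (G), and it has property (Q) if it is symmetric. Assume (Q). By Proposition~\ref{pro:symmetric} it remains to treat $k=1$. By (\ref{eq:exponents}), the geodesic flow is then uniformly quasiconformal on its stable and unstable bundles. A closed negatively curved manifold of dimension at least three with this property has constant curvature, by \cite{Ka,Yu,Sa} together with \cite{BCG}.
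\end{proof}

\begin{thebibliography}{ABCD}

\bibitem[BCG]{BCG} G.~Besson, G.~Courtois, S.~Gallot, Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative, Geom. Funct. Anal. 5 (1995), 731--799.

\bibitem[Be]{Be} A.~Besse, Manifolds all of whose geodesics are closed, Springer, 1978.

\bibitem[BK]{BK} M.~Bonk, B.~Kleiner, Rigidity for quasi-M\"obius group actions, J. Differential Geom. 61 (2002), 81--106.

\bibitem[Bo1]{Bo1} M.~Bourdon, Structure conforme au bord et flot g\'eod\'esique d'un $\CAT(-1)$-espace, Enseign. Math. 41 (1995), 63--102.

\bibitem[Bo2]{Bo2} M.~Bourdon, Sur le birapport au bord des $\CAT(-1)$-espaces, Publ. Math. IH\'ES 83 (1996), 95--104.

\bibitem[BS1]{BS1} S.~Buyalo, V.~Schroeder, Elements of asymptotic geometry, EMS, 2007.

\bibitem[BS2]{BS2} S.~Buyalo, V.~Schroeder, M\"obius characterization of the boundary at infinity of rank one symmetric spaces, Geom. Dedicata 172 (2014), 1--45.

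\bibitem[Bu]{Bu} C.~Butler, Characterizing symmetric spaces by their Lyapunov spectra, arXiv:1709.08066.

\bibitem[CNS]{CNS} C.~Connell, T.~Nguyen, R.~Spatzier, Hyperbolic rank rigidity for manifolds of $\frac14$-pinched negative curvature, arXiv:1705.02437.

\bibitem[Con]{Con} C.~Connell, A characterization of homogeneous spaces with positive hyperbolic rank, Geom. Dedicata 93 (2002), 205--233.

\bibitem[Cop]{Cop} W.~Coppel, Dichotomies in stability theory, Lecture Notes in Math. 629, Springer, 1978.

\bibitem[FL]{FL} D.~Freeman, E.~Le Donne, Toward a quasi-M\"obius characterization of invertible homogeneous metric spaces, arXiv:1812.03313.

\bibitem[GK]{GK} V.~Guillemin, D.~Kazhdan, Some inverse spectral results for negatively curved 2-manifolds, Topology 19 (1980), 301--312.

\bibitem[GW]{GW} H.~Gluck, F.~Warner, Great circle fibrations of the three-sphere, Duke Math. J. 50 (1983), 107--132.

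\bibitem[Ha]{Ha} U.~Hamenst\"adt, A geometric characterization of negatively curved locally symmetric spaces, J. Differential Geom. 34 (1991), 193--221.

\bibitem[HI]{HI} E.~Heintze, H.-C.~Im Hof, Geometry of horospheres, J. Differential Geom. 12 (1977), 481--491.

\bibitem[Hy]{Hy} D.~Hyers, On the stability of the linear functional equation, Proc. Nat. Acad. Sci. USA 27 (1941), 222--224.

\bibitem[Jo]{Jo} J.-L.~Journ\'e, A regularity lemma for functions of several variables, Rev. Mat. Iberoamericana 4 (1988), 187--193.

\bibitem[Ka]{Ka} M.~Kanai, Differential-geometric studies on dynamics of geodesic and frame flows, Japan. J. Math. 19 (1993), 1--30.

\bibitem[LS]{LS} S.~Lin, B.~Schmidt, Manifolds with many hyperbolic planes, arXiv:1612.02022.

\bibitem[Mc]{Mc} B.~McKay, The Blaschke conjecture and great circle fibrations of spheres, Amer. J. Math. 126 (2004), 1155--1191.

\bibitem[OA]{OA} OpenAI, Entropy equality and local symmetry in negative curvature, preprint, 2026, github.com/openai/math.

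\bibitem[Pa]{Pa} P.~Pansu, M\'etriques de Carnot-Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un, Ann. of Math. 129 (1989), 1--60.

\bibitem[Sa]{Sa} V.~Sadovskaya, On uniformly quasiconformal Anosov systems, Math. Res. Lett. 12 (2005), 425--441.

\bibitem[Va]{Va} J.~V\"ais\"al\"a, Quasim\"obius maps, J. Analyse Math. 44 (1984/85), 218--234.

\bibitem[Yo]{Yo} Y.~Yomdin, Volume growth and entropy, Israel J. Math. 57 (1987), 285--300.

\bibitem[Yu]{Yu} C.~Yue, Quasiconformality in the geodesic flow of negatively curved manifolds, Geom. Funct. Anal. 6 (1996), 740--750.

\end{thebibliography}
\end{document}
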